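\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Order of the phase transition in the long-range Potts model with $0<q<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the transition in the graph representation of the Potts chain with interactions $r^{-1-\sigma}$, for all $0<q<1$ and all $\sigma>0$. The graph-weight distribution always concentrates at one peak, and there is no latent heat. For $\sigma<1$ the order parameter is a H\"older continuous function of temperature. The same holds in dimension $d$ for $\sigma<d$. For $\sigma=1$ the order parameter jumps, and for $\sigma>1$ there is no transition. The proofs do not use the FKG inequality, which fails for $q<1$.
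\end{abstract}

\section{Introduction}

A phase transition may be discontinuous in the energy or in the order parameter, and both possibilities are usually hard to exclude. For the Potts model, the graph representation \cite{FK} makes the question meaningful for every real number of states $q>0$. Glumac and Uzelac \cite{GU} proposed to answer it by counting the peaks in the distribution of the graph weight. They simulated chains of up to 400 sites with interactions $r^{-1-\sigma}$. They found two peaks for $q=3$, $\sigma=0.1$, and a single peak for $q=0.5$, $\sigma=0.1$ and $0.8$, where a second-order transition was expected \cite{A78,AP}.

The mean-field model has been solved for all $q>0$ \cite{BGJ}. For power-law interactions, the rigorous results we know of concern $q\ge1$. The transition is of first order for integer $q\ge3$ and small $\sigma$ \cite{BCC}. For $\sigma<1$ it is continuous at $q=1$ \cite{Be}, with power-law bounds \cite{H21,H22}, and at $q=2$ \cite{ADS}. At $\sigma=1$ the order parameter jumps for $q\ge1$ \cite{AN,ACCN,DGT}. For nearest-neighbour interactions, continuity has recently been proved for $1<q<2$ \cite{WY}.

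The proofs of continuity and of the jump rely on independence or on positive correlations. For $q<1$ neither is available, and even the thermodynamic limit is a difficulty (see \cite{BFO}). We treat this range. Writing $K$ for the inverse temperature and $\theta$ for the density of infinite clusters, we prove the following for the chain with any $0<q<1$.
\begin{center}
\begin{tabular}{lll}
\hline
range & graph weight and energy & order parameter\\
\hline
$0<\sigma<1$ & Lipschitz in $K$ & $\theta^2$ is H\"older of order $1-\sigma$\\
$\sigma=1$ & Lipschitz in $K$ & jumps: $\theta=0$ or $K\theta^2\ge q$\\
$\sigma>1$ & Lipschitz in $K$ & $\theta=0$\\
\hline
\end{tabular}
\end{center}
The first line proves the conclusion of \cite{GU} at $q=0.5$ and extends it to all $0<q<1$ and $0<\sigma<1$. The second shows that a single peak does not in general imply a continuous order parameter. These two statements about $\theta$ are our main results. We do not prove that the transition point is unique, and the results hold at every such point.

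Section 2 defines the model and derives the three inequalities on which the method rests. Section 3 treats the graph weight, the cases $\sigma<d$ and $\sigma=d=1$, and the mean-field limit. Section 4 discusses what remains open.

\section{Model and method}

\subsection{Graph weights}

Fix $0<q<1$. The sites form the torus $(\Z/N\Z)^d$ with the sup-distance, and every pair of sites is a \emph{link}. The couplings are $KJ_N(z)$, where $J_N(z)=J_N(-z)$ and
\begin{equation}
A^{-1}|z|^{-d-\sigma}\le J_N(z)\le A|z|^{-d-\sigma},\qquad J_N(z)\to J(z)\quad(N\to\infty).
\end{equation}
The chain of \cite{GU} has $d=1$, $J_N(j)=j^{-1-\sigma}+(N-j)^{-1-\sigma}$ and $A=2$. A graph $G$ is a set of \emph{active} links. If it has $k(G)$ clusters, its weight and probability are
\begin{equation}\label{W}
W(G)=q^{k(G)}\prod_{e\in G}v_e,\qquad v_e=e^{KJ_N(e)}-1,\qquad P_N(G)=W(G)/Z_N .
\end{equation}
We call $y_e=v_e/q$ the \emph{activity} of $e$.

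Throughout this section, (\ref{W}) is considered on any finite multigraph with any activities $y_e\ge0$. Put $D_eF(G)=F(G+e)-F(G)$. For $e\notin G$ put $r_e(G)=W(G+e)/W(G)$, which is $y_e$ if $e$ joins two clusters and $qy_e$ otherwise. For $e\in G$ put $r_e=0$. We need four elementary facts.

First, for any function $\phi$,
\begin{equation}\label{bal}
\E\sum_{e\in G}\phi(G-e,e)=\E\sum_e r_e(G)\,\phi(G,e).
\end{equation}
Second, conditioning on the states of some links gives a measure of the same form, with those links contracted or deleted. The remaining links are stochastically larger than independent links of probabilities $v_e/(1+v_e)$, and smaller than independent links of probabilities $y_e/(1+y_e)$. We call this \emph{domination}.

Third, a link of activity $y\ge t$ may be split into two parallel links of activities $t$ and $(y-t)/(1+qt)$ without changing the law of the clusters.

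Fourth, let $p_e$ be the probability that $e$ is active and $\tau_e$ the probability that its ends are connected. Then $p_e=\E r_e$ gives
\begin{equation}\label{ptau}
(1+qy_e)\,p_e=y_e\,[1-(1-q)\tau_e].
\end{equation}

\subsection{Fluctuations}

Variance bounds for $q<1$ go back to the log-concavity of the partition function \cite{BH,ALOV}; see \cite{CCC} for single-link dynamics. Since we also need the cluster form (b) below, we give a proof by the Bochner method of \cite{BCDP}. A related computation for matroids appears in \cite{LL}. Sums over $S<S'$ run over unordered pairs of distinct clusters.

\begin{lemma}\label{poin}
(a) Every $F$ satisfies $\Var F\le\E\sum_e r_e(D_eF)^2$.

(b) Suppose that $F$ depends only on the partition into clusters, and let $\Delta_{SS'}F$ be its change when $S$ and $S'$ are merged. Then
\[
\Var F\le(1-q)^{-1}\,\E\sum_{S<S'}(\Delta_{SS'}F)^2 .
\]
\end{lemma}

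\begin{proof}
Discard links of zero activity. For a family $\phi=(\phi_e(G))$ put
\[
\delta\phi(G)=\sum_{e\in G}\phi_e(G-e)-\sum_e r_e\phi_e(G).
\]
By (\ref{bal}), $\E[F\,\delta\phi]=\E\sum_e r_e\phi_eD_eF$. Thus $\delta D$ is symmetric and its kernel consists of the constants. We can therefore write $F-\E F=\delta\phi$ with $\phi_e=D_eH$ for some $H$, and
\begin{equation}\label{var1}
\Var F=\E\sum_e r_e\phi_eD_eF .
\end{equation}
For $e\notin G$,
\[
D_eF=\phi_e+\sum_{f\in G}(D_e\phi_f)(G-f)-\sum_f(r_f\phi_f)(G+e)+\sum_f r_f\phi_f .
\]
Insert this in (\ref{var1}) and apply (\ref{bal}) to the sum over $f\in G$. With the symmetric matrix $R_{ef}=r_f(G)\,r_e(G+f)$, the result is
\begin{equation}\label{var2}
\Var F=\E\sum_e r_e\phi_e^2+\E\sum_{e,f}R_{ef}\,D_f\phi_e\,D_e\phi_f+\E\sum_{e,f}(r_er_f-R_{ef})\,\phi_e\phi_f .
\end{equation}
The middle term is nonnegative because $D_f\phi_e=D_e\phi_f$.

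For $e\ne f$, the entry $r_er_f-R_{ef}$ equals $(1-q)y_ey_f$ if $e$ and $f$ join the same two clusters, and vanishes otherwise. The diagonal entry is $r_e^2$. Hence the last term is at least $(1-q)\E\sum_{S<S'}\phi(S,S')^2$, where $\phi(S,S')$ is the sum of $y_e\phi_e$ over links joining $S$ to $S'$.

So $\Var F$ bounds both $\E\sum_e r_e\phi_e^2$ and $(1-q)\E\sum_{S<S'}\phi(S,S')^2$. Cauchy--Schwarz in (\ref{var1}) gives (a). In case (b), the right side of (\ref{var1}) is $\E\sum_{S<S'}\phi(S,S')\Delta_{SS'}F$, and Cauchy--Schwarz applies again.
\end{proof}

\begin{lemma}\label{resp}
Let $F$ be a fixed function with $|D_eF|\le f_e$. Along a differentiable path of positive activities, and for any two sets of activities $y,y'$,
\begin{align}
\Big|\frac{d}{ds}\E F\Big|^2&\le\sum_e y_ef_e^2\;\sum_e\frac{\dot y_e^2}{y_e},\label{resp1}\\
|\E_yF-\E_{y'}F|^2&\le4\sum_e\max(y_e,y'_e)f_e^2\;\sum_e|y_e-y'_e|.\label{resp2}
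\end{align}
\end{lemma}

\begin{proof}
The derivative is the covariance of $F$ with $\sum_{e\in G}\dot y_e/y_e$. Bound both variances by Lemma \ref{poin}(a), using $r_e\le y_e$. For (\ref{resp2}), interpolate $\sqrt{y_e}$ linearly and use $(\sqrt{y_e}-\sqrt{y_e'})^2\le|y_e-y'_e|$.
\end{proof}

\subsection{Two large clusters}

The next inequality says that a set with many potential links rarely meets two large clusters. Its proof resamples the bridges of the graph, and the resampled bridges form a random tree whose distances are given by the birthday problem \cite{CP}. Resampling of trees was used for random forests in \cite{HH}.

\begin{lemma}\label{two}
Let $D$ be a set of $n$ sites, any two of which are joined by a link of activity at least $t>0$. Put
\[
x_S=\frac{|S\cap D|}{n},\qquad X=\sum_Sx_S^2,\qquad \Pi=\sum_{S<S'}x_S^2x_{S'}^2,\qquad a=\E X,\qquad m=tn^2 .
\]
Then, with $C$ depending only on $q$,
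\[
\E\Pi\le Ca\,\big(m^{-1/2}a^{1/4}+m^{-2/3}\big).
\]
\end{lemma}

\begin{proof}
Split off a \emph{marked} link of activity $t$ for each pair in $D$. A \emph{bridge} will mean an active marked link whose removal splits its cluster. Let $b_S$ be the number of bridges in $S$. Let $h_S$ be the mean number of bridges separating two independent uniform points of $S\cap D$.

There are $n^2x_Sx_{S'}$ marked links between $S$ and $S'$. Apply (\ref{bal}) to the product of the two masses $x$ that a bridge separates. This gives
\begin{equation}\label{bridge}
m\,\E\Pi=\tfrac12\,\E\sum_Sx_S^2h_S .
\end{equation}

Condition on the partition into clusters and on the graph $G^\circ$ obtained by removing all bridges. A cluster $S$ with $b=b_S\ge1$ consists of $b+1$ components of $G^\circ$. Let $\nu_0,\dots,\nu_b$ be their shares of $S\cap D$. Every way of joining these components into a tree by marked links gives the same weight and the same $G^\circ$. So the tree $T$ has probability proportional to $\prod_{ij\in T}\nu_i\nu_j$.

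By the weighted Cayley formula, these products sum to $\prod_i\nu_i$. Apply the same formula with a given path contracted to one vertex. It shows that the path in $T$ between the two uniform points is $(i_0,\dots,i_j)$ with probability
\[
\nu_{i_0}\cdots\nu_{i_j}\,(\nu_{i_0}+\dots+\nu_{i_j}).
\]
This is also the probability that independent samples from $\nu$ begin with the distinct values $i_0,\dots,i_j$ and then repeat one of them. Hence the path has length at least $j$ with the probability that $j+1$ samples are distinct. By Maclaurin's inequality this is largest for uniform $\nu$, so it is at most $e^{-j^2/(2b+2)}$. Summing over $j\ge1$, the conditional mean of $h_S$ is at most $\sqrt{\pi(b+1)/2}\le2\sqrt b$. For $b=0$ we have $h_S=0$.

Now (\ref{bridge}) and Cauchy--Schwarz give $(m\,\E\Pi)^2\le a\,\E\sum_Sx_S^2b_S$. By (\ref{bal}) again,
\[
\E\sum_Sx_S^2b_S=m\,\E\sum_{S<S'}x_Sx_{S'}(x_S+x_{S'})^2\le2m\,\E\sum_Sx_S^3\le2m\,(a\,\E X^2)^{1/2}.
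\]
Lemma \ref{poin}(b) gives $\E X^2\le a^2+\frac4{1-q}\E\Pi$. Therefore
\[
(\E\Pi)^4\le4m^{-2}a^3\Big(a^2+\frac4{1-q}\E\Pi\Big).
\]
The claim follows by distinguishing which term in the bracket is larger.
\end{proof}

\section{Results}

The constants $c,C>0$ may depend on $d,\sigma,A,q$. Unless stated otherwise, they may also depend on a compact interval of values of $K$ in $(0,\infty)$. On such an interval, $y_e$ and $\partial_Ky_e$ are comparable to $J_N(e)$. We write $\Lambda_L$ for a cube of side $L$ and $S_0$ for the cluster of the origin.

\subsection{Graph-weight distribution}

\begin{theorem}\label{T1}
Let $\sigma>0$ and $K>0$. On local events, $P_N$ converges to a translation-invariant ergodic measure $P$. The probabilities $P_N(0\leftrightarrow z)$ converge to limits $\tau(z)$. Moreover,
\[
\Var(\ln W)\le CN^d,\qquad|\partial_K^2\ln Z_N|\le CN^d .
\]
The limits of $N^{-d}\E\ln W$ and of the energy $-N^{-d}\partial_K\ln Z_N$ exist and are locally Lipschitz in $K$.
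\end{theorem}

In particular, two peaks of $\ln W$ that each carry probability at least $p$ are within distance $C\sqrt{N^d/p}$. Coexisting phases of different graph weight would be a distance of order $N^d$ apart.

\begin{proof}
Let $F$ be the average over the torus of a local function, or let $F=N^{-d}k(G)$. In both cases $|D_eF|\le C_FN^{-d}$.

Pack the torus with cubes of side $\ell$, leaving $O(\ell N^{d-1})$ sites uncovered. Let $y'$ be the limiting activities inside the cubes and zero elsewhere. Since $J$ is summable,
\[
\sum_e|y_e-y_e'|\le N^d(\varepsilon_\ell+o(1)),\qquad\varepsilon_\ell\to0\quad(\ell\to\infty).
\]
Under $y'$ the cubes are independent and identically distributed, so $\E_{y'}F$ converges as $N\to\infty$. By (\ref{resp2}), the upper and lower limits of $\E F$ differ by at most $C_F\sqrt{\varepsilon_\ell}$. Hence $\E F$ converges.

This defines $P$, and (\ref{ptau}) gives the convergence of $P_N(0\leftrightarrow z)$. By Lemma \ref{poin}(a), the average of a local function over $\Lambda_L$ has variance $O(L^{-d})$. Thus $P$ is ergodic.

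Next, $|D_e\ln W|\le|\ln v_e|+|\ln q|$, and $\sum_z|z|^{-d-\sigma}(1+\ln|z|)^2$ is finite. Lemma \ref{poin}(a) gives the bound on $\Var(\ln W)$.

The numbers $g_e=\partial_K\ln v_e$ and $\partial_Kg_e$ are bounded. With $Q=\sum_{e\in G}g_e$ we have $\partial_K\ln Z_N=\E Q$ and
\[
\partial_K^2\ln Z_N=\Var Q+\sum_ep_e\partial_Kg_e,\qquad
\partial_K\E\ln W=\E Q+\operatorname{Cov}(\ln W,Q).
\]
Both are $O(N^d)$, by Lemma \ref{poin}(a) and $p_e\le y_e$. The two limits exist by the first part of the proof and dominated convergence.
\end{proof}

The order parameter is $\theta(K)=P(|S_0|=\infty)$. A \emph{transition point} is a boundary point of $\{K>0:\theta(K)>0\}$. By domination and path counting, $\theta=0$ whenever $\sum_zy_z<1$, and so for all small $K$.

For a finite set $S$, the event $S_0=S$ is determined by links of length at most $R$, up to an error of probability $C|S|R^{-\sigma}$ uniformly in $N$. Thus $P_N(S_0=S)\to P(S_0=S)$, and Fatou's lemma gives
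\begin{equation}\label{fatou}
\limsup_NP_N(|S_0|\ge n)\le P(|S_0|\ge n).
\end{equation}

\subsection{Long-range case $\sigma<d$}

Put
\[
a_N(L)=L^{-2d}\sum_{x,x'\in\Lambda_L}P_N(x\leftrightarrow x'),\qquad a(L)=\lim_Na_N(L),\qquad m_L=KL^{d-\sigma}.
\]

\begin{theorem}\label{T2}
Let $0<\sigma<d$.

(a) The densities of the largest and second largest clusters of the torus converge in probability to $\theta$ and $0$.

(b) With $C$ independent of $K$ and $L$,
\[
0\le a(L)-\theta^2\le C\big(\theta^{1/2}m_L^{-1/2}+m_L^{-2/3}\big).
\]
In particular $\theta\to1$ as $K\to\infty$, so a transition point exists.

(c) For $K,K'$ in a compact interval,
\[
|\theta(K)^2-\theta(K')^2|\le C|K-K'|^{1-\sigma/d}.
\]

(d) At every transition point $K_c$ we have $\theta(K_c)=0$ and $a(L)\le CL^{-2(d-\sigma)/3}$. Near it,
\[
\theta(K)\le C|K-K_c|^{2(d-\sigma)/(4d-\sigma)} .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: one change of scale.} In the first two steps the constants do not depend on $K$. Let $L'=\min(2L,N)$ and $D=\Lambda_{L'}$. Since $y_e\ge KJ_N(e)$, Lemma \ref{two} applies to $D$ with $m\ge c\,m_L$ and $a=a_N(L')$.

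For translates $B,B'\subset D$ of $\Lambda_L$, define vectors indexed by the clusters:
\[
u_S=L^{-d}|S\cap B|,\qquad u'_S=L^{-d}|S\cap B'|,\qquad Y=\langle u,u'\rangle .
\]
We have $\E|u|^2=\E|u'|^2=a_N(L)$, so $0\le\E Y\le a_N(L)$. Also $u_S,u'_S\le2^dx_S$. By Lemma \ref{poin}(b), the variances of $|u|^2$, $|u'|^2$ and $Y$ are at most $C\E\Pi$. By Lagrange's identity,
\[
|u|^2|u'|^2-Y^2=\sum_{S<S'}(u_Su'_{S'}-u_{S'}u'_S)^2\le C\Pi .
\]
Taking expectations gives $a_N(L)^2-(\E Y)^2\le C\E\Pi$. Hence
\[
0\le a_N(L)-\E Y\le C\,\E\Pi/a_N(L).
\]

Average over $B$ and $B'$ independently. If $L'=2L$, use the $2^d$ subcubes of $D$. Otherwise $D$ is the whole torus, and we use all translates. In both cases the average of $\E Y$ is $a_N(L')$. So $a_N(L')\le a_N(L)$, and Lemma \ref{two} gives
\begin{equation}\label{step}
0\le a_N(L)-a_N(L')\le C\big(m_L^{-1/2}a_N(L)^{1/4}+m_L^{-2/3}\big).
\end{equation}

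\emph{Step 2: all scales.} Sum (\ref{step}) along $L,2L,4L,\dots,N$. Since $\sigma<d$, the errors form geometric series, and
\[
0\le a_N(L)-a_N(N)\le C\big(m_L^{-1/2}a_N(L)^{1/4}+m_L^{-2/3}\big).
\]
Letting $N\to\infty$ and then $L\to\infty$ shows that $a_N(N)$ has a limit $\vartheta^2$. The difference $\Delta=a(L)-\vartheta^2\ge0$ satisfies
\[
\Delta\le C\big(m_L^{-1/2}\vartheta^{1/2}+m_L^{-1/2}\Delta^{1/4}+m_L^{-2/3}\big).
\]
By Young's inequality the middle term is at most $\Delta/2+C'm_L^{-2/3}$. This proves (b) with $\vartheta$ in place of $\theta$. Its last assertion is the case $L=1$, since $a(1)=1$.

\emph{Step 3: the largest cluster.} Take $D$ to be the torus. Then $\E\Pi\to0$ by Lemma \ref{two}, and $\Var X\le C\E\Pi$. So $X\to\vartheta^2$ in probability. The two largest densities satisfy $x_2^4\le\Pi$ and $x_1^2\le X\le x_1^2+x_2$. This proves (a) with $\vartheta$ in place of $\theta$, and then (\ref{fatou}) gives $\vartheta\le\theta$.

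For the reverse inequality we use the theorem of Gandolfi, Keane and Newman \cite{GKN}. A translation-invariant measure in which every link has positive conditional probability of being active, given all the others, has at most one infinite cluster. By domination this applies to $P$. Also $P(0\leftrightarrow z)\le\tau(z)$, since the event is an increasing union of local events. Consequently
\[
a(L)\ge\E_P\big(L^{-d}\,\#\{x\in\Lambda_L:x\leftrightarrow\infty\}\big)^2\ge\theta^2 .
\]
Letting $L\to\infty$ gives $\vartheta=\theta$.

\emph{Step 4: dependence on $K$.} For $N>2L$ write
\[
a_N(L)=L^{-d}+\sum_{0<|z|<L}\gamma_z\,P_N(0\leftrightarrow z),\qquad0\le\gamma_z\le L^{-d}.
\]
By (\ref{ptau}), this is a constant minus $(1-q)^{-1}\E F$, where
\[
F=N^{-d}\sum_x\sum_{0<|z|<L}\gamma_z\,\frac{1+qy_z}{y_z}\,\mathbf 1\big(\{x,x+z\}\in G\big).
\]
For this function,
\[
\sum_ey_ef_e^2\le CN^{-d}L^{-2d}\sum_{0<|z|<L}y_z^{-1}\le CN^{-d}L^\sigma,
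\]
while $\sum_e(\partial_Ky_e)^2/y_e\le CN^d$. By (\ref{resp1}), the change of measure contributes at most $CL^{\sigma/2}$ to $|\partial_K\E F|$. The change of the coefficients contributes at most $\sum_z\gamma_zp_z\,\partial_Ky_z/y_z^2\le C$. Thus $a(L)$ is Lipschitz in $K$ with constant $CL^{\sigma/2}$.

Let $\varepsilon=|K-K'|\le1$. By (b),
\[
|\theta(K)^2-\theta(K')^2|\le C\big(\varepsilon L^{\sigma/2}+L^{-(d-\sigma)/2}\big).
\]
The choice $L=\lceil\varepsilon^{-2/d}\rceil$ proves (c).

By continuity $\theta(K_c)=0$, and (b) gives the bound on $a(L)$ at $K_c$. With $\varepsilon=|K-K_c|$ it follows that $\theta(K)^2\le C(\varepsilon L^{\sigma/2}+L^{-2(d-\sigma)/3})$. The choice $L=\lceil\varepsilon^{-6/(4d-\sigma)}\rceil$ completes (d).
\end{proof}

\subsection{Inverse-square case}

Let $d=1$. If $\sigma>1$, the dominating independent model has $\sum_jjy_j<\infty$. With positive probability no link passes over a given point, and by ergodicity there are such points arbitrarily far on both sides. So $\theta=0$ for all $K$. It remains to treat $\sigma=1$.

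\begin{theorem}\label{T3}
Let $d=\sigma=1$ and $j^2J(j)\to1$. For every $K$, either $\theta(K)=0$ or $K\theta(K)^2\ge q$. A transition point exists, and $\theta$ is discontinuous at every transition point.
\end{theorem}

The proof follows the renormalisation scheme of Duminil-Copin, Garban and Tassion \cite{DGT}. In place of positive correlations, we use estimates that are uniform in the state of the exterior links.

\begin{proof}
By Newman and Schulman \cite{NS}, independent links with probabilities $p_j$ and $\liminf j^2p_j>1$ percolate when $p_1$ is close enough to 1, the other $p_j$ being fixed. By domination, $\theta>0$ for large $K$. It therefore suffices to assume $K\theta^2<q$ and prove $\theta=0$.

Choose $\rho>\theta$ and $\beta$ with $K\rho^2/q<\beta<1$. By (\ref{fatou}), we can fix $n$ with $\limsup_NP_N(|S_0|\ge n)<\rho$. Below, $N\to\infty$ is always taken first.

A \emph{block} is an interval $I$ of $3L$ sites, with thirds $I^-,I^0,I^+$. Its \emph{internal} links have both ends in $I$, and they define its internal clusters. An \emph{exterior condition} $\xi$ specifies the states of some links with no end in $I$. The block is \emph{broken} if no internal cluster meets both $I^-$ and $I^+$. Put
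\[
\pi(L)=\liminf_N\min_\xi P_N(I\text{ is broken}\mid\xi).
\]
By domination, $\pi(L)>0$.

The \emph{core} of $I$ is the union of the internal clusters that have at least $n$ sites or come within $\sqrt L$ of an end of $I$. The block is \emph{regular} if its core has at most $3L\rho$ sites.

\emph{Step 1: a block is regular with probability tending to one as $L\to\infty$, uniformly in $\xi$.} Let $F$ count the sites in internal clusters of size at least $n$. Then $|D_eF|\le2n$ for internal links and $D_eF=0$ for the others. So $\Var(F\mid\xi)\le Cn^2L$.

The links with exactly one end in $I$ have total activity at most $C\ln L$. By (\ref{resp2}), setting their activities to zero changes $\E(F\mid\xi)$ by at most $Cn\sqrt{L\ln L}$. After this change the law of $F$ does not depend on $\xi$. Comparing with the empty condition,
\[
\E(F\mid\xi)\le3L\,P_N(|S_0|\ge n)+Cn\sqrt{L\ln L}.
\]
The rest of the core has at most $2n(\sqrt L+1)$ sites. Chebyshev's inequality proves the claim.

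\emph{Step 2: a recursion.} We show that, with $c$ independent of the integer $M$,
\begin{equation}\label{rec}
\pi(9ML)\ge cM^{-\beta}\min\{1,M\pi(L)\}\qquad\text{for }L\ge L_0(M).
\end{equation}
Take a block $\Lambda$ of $27ML$ sites and fix an exterior condition for it. All probabilities in this step are conditional on it. Divide $\Lambda$ into $9M$ small blocks of $3L$ sites, and call the $M$ small blocks in the middle third of $\Lambda^0$ \emph{central}. For large $L$, all small blocks are regular with probability at least $7/8$.

Let $\mathcal A$ be the event that some central block is broken and all other small blocks are regular. If some central block is broken with probability at least $1/2$, then $\mathcal A$ has probability at least $3/8$.

Otherwise, for each central $I$, let $\mathcal O_I$ be the event that all other small blocks are regular and no other central block is broken. It has probability at least $3/8$ and depends only on links exterior to $I$. The $M$ events $\mathcal O_I\cap\{I\text{ broken}\}$ are disjoint. So in either case $\mathcal A$ has probability at least $\frac38\min\{1,M\pi(L)\}-o(1)$ as $N\to\infty$.

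Condition on the internal links of all small blocks, with $\mathcal A$ occurring, and choose $I$ as in the definition of $\mathcal A$. Let $U$ consist of the sites of $\Lambda$ to the left of $I$ and the internal clusters of $I$ that meet $I^-$. Then $U$ contains $\Lambda^-$ and $I^-$, and avoids $I^+$ and $\Lambda^+$.

The links from $U$ to $\Lambda\setminus U$ that are internal to $I$ are inactive. Call the other links from $U$ to $\Lambda\setminus U$ \emph{crossing}. They have not been revealed and have length at least $L$, so their total activity is at most $CM$. A crossing link is \emph{dangerous} in any of three cases.
\begin{itemize}
\item It has an end in $I$. These links have total activity at most $C$.
\item It has an end in $\Lambda^-\cup\Lambda^+$. These links have length at least $3ML$, and total activity at most $C$.
\item It joins the core of the $i$th small block to the left of $I$ to the core of the $j$th small block to the right. Its length is then at least $3L(i+j-1)$. Since $y_r\sim K/(qr^2)$, for large $L$ these links have total activity at most
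\[
\beta\sum_{i,j\le9M}(i+j-1)^{-2}\le\beta\ln M+C .
\]
\end{itemize}
Dominate the unrevealed links by independent ones. In that model, all dangerous links are inactive with probability at least $cM^{-\beta}$.

Any other crossing link has an end in an internal cluster that lies in $\Lambda^0$ and outside the cores. Such a cluster has fewer than $n$ sites, all at distance more than $\sqrt L$ from the ends of its block. The non-internal links touching it have total activity at most $Cn/\sqrt L$. So the probability that one such cluster touches both an active crossing link and a second active non-internal link is at most $CMn/\sqrt L$.

For large $L$, then, with probability at least $cM^{-\beta}/2$ there is no such cluster and no active dangerous link. This event is decreasing, so the bound also holds for the conditional measure. On it, every active crossing link leads to a dead end in $\Lambda^0$, and no self-avoiding path in $\Lambda$ from $\Lambda^-$ to $\Lambda^+$ can use one. Thus $\Lambda$ is broken, which proves (\ref{rec}).

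\emph{Step 3: no infinite cluster.} Choose $M$ with $cM^{1-\beta}\ge1$. By (\ref{rec}) and induction, $\pi(L)\ge\pi_0>0$ along the sequence $L=(9M)^kL_0$.

For such an $L$, take the two blocks adjacent to $[-L,L]$. Both are broken with probability at least $\pi_0^2-o(1)$. Let $U$ be the union of $[-L,L]$ with those internal clusters of each block that meet its nearer third. Then $|U|\le8L+1$, and every unrevealed link leaving $U$ has length at least $L$. These links have total activity at most $C$, so they are all inactive with conditional probability at least $e^{-C}$.

Thus, with probability at least $e^{-C}\pi_0^2-o(1)$, some set $U$ with $[-L,L]\subset U\subset[-4L,4L]$ has no active link leaving it. This event is closed in the product topology, so the bound passes to $P$. Hence $[-L,L]$ avoids all infinite clusters with probability bounded away from zero, for arbitrarily large $L$. Since $P$ is ergodic, $\theta=0$.
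\end{proof}

\subsection{Mean-field limit}

For the chain with small $\sigma$, all transition points lie in a narrow window around the mean-field value. Put $\kappa=2K\zeta(1+\sigma)$, the total coupling of a site.

\begin{theorem}\label{T4}
Consider the chain of \cite{GU}, and let $\varepsilon>0$. For all sufficiently small $\sigma$, we have $\theta=0$ if $\kappa\le(1-\varepsilon)q$ and $\theta>0$ if $\kappa\ge(1+\varepsilon)q$. Hence every transition temperature is $(1+o(1))\,2/(q\sigma)$ as $\sigma\to0$.
\end{theorem}

\begin{proof}
If $\kappa\le(1-\varepsilon)q$, then $K\to0$ with $\sigma$, and $\sum_zy_z<1$ for small $\sigma$. So $\theta=0$.

For the other direction allow arbitrary couplings $K_e$, with $v_e=e^{K_e}-1$, and put
\[
\Phi=\frac1{1-q}\Big[\sum_eK_e-q\ln(Z_N/q^N)\Big].
\]
Then $\Phi(0)=0$, and $\partial\Phi/\partial K_e=\tau_e$ by (\ref{ptau}). Given a direction $\alpha$, let $F$ be the sum of $\alpha_e$ over links whose ends are connected. Increasing $K_e$ amounts to adding an infinitesimal parallel link, which gives
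\[
q\,\partial_\alpha^2\Phi=\E\sum_{S<S'}(\Delta_{SS'}F)^2-(1-q)\Var F .
\]
By Lemma \ref{poin}(b), $\Phi$ is convex.

Let $\Phi_{\rm MF}$ be its value when all couplings are replaced by their average. At that point $\tau_e$ is the same number $\tau_{\rm MF}$ for every link. Convexity therefore gives
\[
\sum_eK_e\tau_e\ge\Phi\ge\Phi_{\rm MF},
\]
and also shows that $\tau_{\rm MF}$ increases with the coupling. On the complete graph with $q\le2$ and $v/(1+v)=\kappa'/N$, the largest cluster has positive limiting density for every $\kappa'>q$ \cite{BGJ}. Integrating $\tau_{\rm MF}$ and letting $N\to\infty$, we obtain
\begin{equation}\label{mf}
\frac1{\zeta(1+\sigma)}\sum_{j\ge1}j^{-1-\sigma}\tau(j)\ge\eta(q,\varepsilon)>0\qquad\text{for }\kappa\ge(1+\varepsilon)q .
\end{equation}

Now $\sum_{j<2L}\tau(j)\le4L\,a(4L)$ and $\zeta(1+\sigma)\ge1/\sigma$. So the left side of (\ref{mf}) is at most $4\sigma\sum_{i\ge0}a(2^{i+2})$. The constant in Theorem \ref{T2}(b) is uniform for $\sigma\le1/2$, and $K\ge q\sigma/4$. If $\theta=0$, then
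\[
a(L)\le\min\{1,\,C(\sigma\sqrt L)^{-2/3}\}.
\]
The left side of (\ref{mf}) is then $O(\sigma\ln(1/\sigma))$, a contradiction for small $\sigma$.
\end{proof}

\section{Conclusion}

For $0<q<1$, the long-range Potts chain has no latent heat, and its graph weight concentrates at one value at every temperature. When $\sigma<1$, the order parameter vanishes continuously at each transition point. For the two examples at $q=0.5$ in \cite{GU}, $\theta^2$ is H\"older of order $0.9$ at $\sigma=0.1$ and of order $0.2$ at $\sigma=0.8$. When $\sigma=1$, the order parameter jumps although the graph weight and the energy are Lipschitz. The graph-weight criterion does not detect this discontinuity.

Three questions remain. First, we have not shown that $\theta$ is monotone in $K$. Theorem \ref{T4} only confines the transition points to a narrow window for small $\sigma$. Second, the exponents in Theorem \ref{T2} are bounds, and they do not separate classical from non-classical behaviour. For the chain, the exponent $2(1-\sigma)/3$ is the one obtained for percolation in \cite{H21} and improved to $1-\sigma$ in \cite{H22}. Third, the analogy with $q\ge1$ suggests that the constant $q$ in Theorem \ref{T3} can be replaced by $1$.

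\begin{thebibliography}{99}

\bibitem{FK} C.M. Fortuin and P.W. Kasteleyn, Physica {\bf 57} (1972) 536.

\bibitem{GU} Z. Glumac and K. Uzelac, {\it Determination of the order of phase transitions in Potts model by the graph-weight approach}, Physica A {\bf 271} (1999) 147.

\bibitem{A78} A. Aharony, J. Phys. C {\bf 11} (1978) L457.

\bibitem{AP} A. Aharony and P. Pfeuty, J. Phys. C {\bf 12} (1979) L125.

\bibitem{BGJ} B. Bollob\'as, G. Grimmett and S. Janson, Probab. Theory Relat. Fields {\bf 104} (1996) 283.

\bibitem{BCC} M. Biskup, L. Chayes and N. Crawford, J. Stat. Phys. {\bf 122} (2006) 1139.

\bibitem{Be} N. Berger, Commun. Math. Phys. {\bf 226} (2002) 531.

\bibitem{H21} T. Hutchcroft, Probab. Theory Relat. Fields {\bf 181} (2021) 533.

\bibitem{H22} T. Hutchcroft, J. Math. Phys. {\bf 63} (2022) 113301.

\bibitem{ADS} M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. {\bf 334} (2015) 719.

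\bibitem{AN} M. Aizenman and C.M. Newman, Commun. Math. Phys. {\bf 107} (1986) 611.

\bibitem{ACCN} M. Aizenman, J.T. Chayes, L. Chayes and C.M. Newman, J. Stat. Phys. {\bf 50} (1988) 1.

\bibitem{DGT} H. Duminil-Copin, C. Garban and V. Tassion, {\it Long-range models in 1D revisited}, arXiv:2011.04642.

\bibitem{WY} W. Wu and S. Yang, {\it Continuity of the phase transition for the random-cluster model with $1<q<2$}, arXiv:2612.37386.

\bibitem{BFO} V. Beffara, C. Faipeur and T. Oke, {\it A new bound for the critical point of the FK model for $q<1$}, arXiv:2512.16486.

\bibitem{BH} P. Br\"and\'en and J. Huh, Ann. Math. {\bf 192} (2020) 821.

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, {\it Log-concave polynomials II}, Proc. STOC (2019) 1.

\bibitem{CCC} X. Chen, Z. Chen, Z. Chen, Y. Yin and X. Zhang, {\it Rapid mixing on random regular graphs beyond uniqueness}, arXiv:2504.03406.

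\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. {\bf 232} (2006) 222.

\bibitem{LL} J. Leake and A. Li, {\it Beyond the Bochner method}, arXiv:2611.05228.

\bibitem{CP} M. Camarri and J. Pitman, Electron. J. Probab. {\bf 5} (2000), paper 2.

\bibitem{HH} N. Halberstam and T. Hutchcroft, {\it Uniqueness of the infinite tree in low-dimensional random forests}, arXiv:2302.12224.

\bibitem{GKN} A. Gandolfi, M.S. Keane and C.M. Newman, Probab. Theory Relat. Fields {\bf 92} (1992) 511.

\bibitem{NS} C.M. Newman and L.S. Schulman, Commun. Math. Phys. {\bf 104} (1986) 547.

\end{thebibliography}
\end{document}
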